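\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mod}{Mod}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A direct solution of a Dirichlet problem]{Solving a Dirichlet problem on unbounded domains without a conformal transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
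\keywords{Uniform domain, metric measure space, Dirichlet problem, $p$-harmonic function, Besov space, $p$-parabolicity.}
\subjclass{Primary: 31E05; Secondary: 30L99, 46E36.}

\begin{abstract}
We give a short proof of a theorem of Gibara, Korte and Shanmugalingam on the $p$-Dirichlet problem with Besov data on unbounded uniform domains with bounded boundaries. The theorem says that a solution of finite energy exists, that it is unique if the domain is $p$-parabolic, and that otherwise it has a limit at infinity which determines it. The original proof makes the domain bounded by a conformal transformation. We keep the given metric and measure, and use a Hardy-type inequality near the boundary and an oscillation estimate near infinity. Uniformity is needed only to obtain a Poincar\'e inequality on all balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a bounded domain, a $p$-harmonic function with given boundary values is found by minimizing the $p$-energy, and it is the only one. Two difficulties appear when the domain is unbounded. The energy need not control the $L^p$-norm of a function with zero boundary values. Moreover, $p$-harmonicity is tested only by compactly supported perturbations, so a solution need not minimize the energy among all functions with the same boundary values.

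Gibara, Korte and Shanmugalingam~\cite{GKS} overcame both difficulties for uniform domains with bounded boundaries. Building on~\cite{GS}, they deform the metric and the measure so that infinity becomes a point of a bounded space. They prove that this space is doubling, stays uniform when the new point is removed, and supports a Poincar\'e inequality. They then apply the trace and extension theorems of Mal\'y~\cite{Maly}, capacity estimates, an Adams-type inequality, and theorems on removability and boundary regularity. The later papers~\cite{BBL,KRST} also treat Dirichlet problems on unbounded domains by transforming the space. The purpose of this note is to prove the culminating result of that approach, \cite[Theorem~1.2]{GKS}, without any of these steps.

\medskip

\noindent{\bf The setting:}
Fix $1<p<\infty$. Let $(\Om,d)$ be an unbounded, locally compact, non-complete metric space with completion $\overline\Om$, and suppose that $\partial\Om:=\overline\Om\setminus\Om$ is bounded. We assume that $\Om$ is uniform and carries a doubling Radon measure $\mu$ supporting a sub-Whitney $p$-Poincar\'e inequality. We extend $\mu$ by zero to $\partial\Om$. Finally, $\nu$ is a Borel regular measure on $\partial\Om$ that is $\theta$-codimensional for some $0<\theta<p$, that is, for some $r_0>0$,
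\begin{equation}\label{eq:codim}
\nu(B(\zeta,r))\approx r^{-\theta}\mu(B(\zeta,r))\qquad\text{for }\zeta\in\partial\Om,\ 0<r\le r_0.
\end{equation}
As in~\cite[Section~8]{GKS}, the boundary condition $Tu=f$ means that
\begin{equation}\label{eq:trace}
\lim_{r\to0^+}\fint_{B(\zeta,r)}|u-f(\zeta)|\,d\mu=0\qquad\text{for $\nu$-a.e. }\zeta\in\partial\Om.
\end{equation}
The remaining definitions are in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.2]{GKS}}]\label{thm:main}
Given $f\in B^{1-\theta/p}_{p,p}(\partial\Om,\nu)$, call $u\in D^{1,p}(\Om)$ a solution if it is $p$-harmonic in $\Om$ and $Tu=f$.
\begin{enumerate}
\item A solution exists.
\item If $\Om$ is $p$-parabolic, there is only one solution.
\item If $\Om$ is $p$-hyperbolic, every solution has a finite limit $\lim_{\Om\ni y\to\infty}u(y)$, and two solutions with the same limit coincide.
\end{enumerate}
\end{theorem}

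The proof rests on two observations. The first is that $Tw=0$ if and only if the $L^p$-norm of $w$ on the $r$-neighborhood of $\partial\Om$ is $O(r)$, see Lemma~\ref{lem:hardy}. This bounds minimizing sequences on bounded sets, preserves the boundary condition in the limit, and allows us to cut off near $\partial\Om$. The second is that, in the $p$-hyperbolic case, the oscillation of a solution on the set $\{\dist(\cdot,\partial\Om)=R\}$ tends to zero as $R\to\infty$. Its limit along a single curve is therefore its limit at infinity, see Proposition~\ref{prop:limit}.

We construct the required extension of $f$ by an explicit formula. Besides textbook real analysis and upper gradient calculus, we quote only the Sobolev--Poincar\'e inequality of~\cite{HaK} and the interior regularity of $p$-minimizers~\cite{KS}. The properties of the transformed space in \cite[Theorem~1.1]{GKS} are neither used nor reproved.

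Several of the individual arguments have precedents. Hansevi~\cite{Han} found global energy minimizers on unbounded sets for data of finite energy, and our existence proof is close to his. Our extension is a version of the classical averaging extension, carried out with Whitney covers in~\cite{JW,Maly,GS2}. Telescoping at boundary points is standard in trace theory, see~\cite{Maly}. Bj\"orn, Bj\"orn and Shanmugalingam~\cite{BBS-L} combined an oscillation estimate with volume growth to prove a Liouville theorem, and we adapt that idea. Limits along almost every curve are studied in~\cite{KN}. The truncation that ends the uniqueness proof is due to Cheeger~\cite{Che}, see also~\cite[Chapter~7]{BB}. Further credits accompany the lemmas.

\section{Background on Sobolev functions in metric spaces}\label{sec:background}

Balls are taken in $\overline\Om$. The measure $\mu$ is doubling on $\overline\Om$, so closed bounded subsets of $\overline\Om$ are compact. By local compactness $\Om$ is open in $\overline\Om$, and hence $\partial\Om$ is compact. After rescaling the metric we may assume that $\diam\partial\Om\le1$. We set
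\[
d_\Om(x):=\dist(x,\partial\Om),\qquad S_r:=\{x\in\Om: d_\Om(x)<r\},
\]
and let $\hat x$ denote a point of $\partial\Om$ nearest to $x$. The sets $S_r$ are bounded, and $y\to\infty$ means $d_\Om(y)\to\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om,\mu)$ and $u_B$ for the $\mu$-average of $u$ over $B$. The constants in $\lesssim$ and $\approx$ do not depend on the functions, points or radii involved, unless we say otherwise.

By compactness of $\partial\Om$, the measure $\nu$ is finite. For $r_0\le r\le R$, both sides of~\eqref{eq:codim} are bounded above and away from zero. Thus~\eqref{eq:codim} holds for $0<r\le R$, for every $R<\infty$, with constants depending on $R$. In particular, $\nu$ is doubling.

\begin{definition}
A family $\Gamma$ of locally rectifiable curves satisfies $\Mod_p(\Gamma)=0$ if there is a non-negative Borel function $\rho\in L^p(\Om)$ with $\int_\gamma\rho\,ds=\infty$ for all $\gamma\in\Gamma$. Let $\Gamma_\infty$ be the family of locally rectifiable curves in $\Om$ that leave every compact subset of $\overline\Om$. We call $\Om$ \emph{$p$-parabolic} if $\Mod_p(\Gamma_\infty)=0$, and \emph{$p$-hyperbolic} otherwise.
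\end{definition}

Our proofs work whether or not the curves in $\Gamma_\infty$ are required to stay outside each compact set eventually.

\begin{definition}
A Borel function $g\ge0$ is an \emph{upper gradient} of $u:\Om\to\R$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every non-constant compact rectifiable curve $\gamma$ in $\Om$ with end points $x,y$. It is a \emph{$p$-weak upper gradient} if this fails only for a family of $p$-modulus zero. The class $D^{1,p}(\Om)$ consists of the measurable functions with an upper gradient in $L^p(\Om)$, or equivalently with a $p$-weak one. The minimal $p$-weak upper gradient of $u$ is denoted $g_u$.
\end{definition}

We use the following rules from~\cite[Chapters~1 and~2]{BB}. The class $D^{1,p}(\Om)$ is a vector lattice, and almost everywhere
\[
g_{u+v}\le g_u+g_v,\qquad g_{uv}\le|u|g_v+|v|g_u,\qquad g_u=g_v\ \text{ on }\{u=v\}.
\]
If $u$ is locally Lipschitz, then $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$ is an upper gradient of $u$. We also need the usual compactness lemma, cf.~\cite[Section~7.3]{HKST}.

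\begin{lemma}\label{lem:compact}
Suppose that $(u_j)\subset D^{1,p}(\Om)$ is bounded in $L^p(S_R)$ for each $R$, and that $\|g_{u_j}\|_p\to I<\infty$. Then some sequence of convex combinations of the $u_j$ converges a.e.\ to a function $u\in D^{1,p}(\Om)$ with $\|g_u\|_p\le I$.
\end{lemma}

\begin{proof}
Choose $c_k>0$ so small that $(u_j)$ is bounded in $L^p(\omega\,d\mu)$, where $\omega=\sum_kc_k\chi_{S_k}$. Reflexivity and Mazur's lemma give convex combinations $(v_j,g_j)$ of the pairs $(u_i,g_{u_i})$, $i\ge j$, such that $v_j$ converges a.e.\ and $g_j\to g$ in $L^p(\Om)$. Then $\|g\|_p\le I$. Let $u=\lim v_j$ where this limit exists in $\R$, and $u=0$ elsewhere.

By Fuglede's lemma, after passing to a subsequence, all rectifiable curves $\gamma$ outside a family of $p$-modulus zero have these properties: $\int_\gamma g\,ds<\infty$; $\int_\gamma|g_j-g|\,ds\to0$; each pair $(v_j,g_j)$ satisfies the upper gradient inequality on all subcurves; and $v_j\circ\gamma$ converges almost everywhere. The functions $v_j\circ\gamma$ are then equicontinuous, so they converge everywhere. Hence $g$ is a $p$-weak upper gradient of $u$.
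\end{proof}

\begin{definition}
The space $\Om$ is \emph{uniform} if there is $C_U\ge1$ such that any two points $x\ne y$ are joined by a curve $\gamma:[0,\ell]\to\Om$, parametrized by arc length, with $\ell\le C_Ud(x,y)$ and $\min\{t,\ell-t\}\le C_Ud_\Om(\gamma(t))$ for all $t$. It supports a \emph{sub-Whitney $p$-Poincar\'e inequality} if there are $A,\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\lesssim r\Big(\fint_{\lambda B}g_u^p\,d\mu\Big)^{1/p}
\]
for all $u\in D^{1,p}(\Om)$ and all $B=B(x,r)$ with $r\le d_\Om(x)/A$.
\end{definition}

The next lemma is the only place where uniformity is used. It is known, see \cite[Theorem~4.4]{BS} and \cite[Proposition~6.3]{BBS-U}. Those statements assume an ambient Poincar\'e inequality and boundedness, respectively, so we include the short proof.

\begin{lemma}\label{lem:PI}
There is $\tau\ge1$ such that, for all $u\in D^{1,p}(\Om)$ and all balls $B\subset\overline\Om$ of radius $r>0$,
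\begin{equation}\label{eq:PI}
\Big(\fint_B|u-u_B|^p\,d\mu\Big)^{1/p}\lesssim r\Big(\fint_{\tau B}g_u^p\,d\mu\Big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1+2\lambda C_U$ and $h=(M(g_u^p\chi_{\kappa B}))^{1/p}$, where $M$ is the Hardy--Littlewood maximal operator. Join two Lebesgue points $x,y\in B\cap\Om$ of $u$ by a curve $\gamma:[0,\ell]\to\Om$ as in the definition of uniformity. For $i\ge0$ set
\[
\eps=\frac1{2AC_U},\qquad t_i=(1-\eps)^i\,\frac\ell2,\qquad B_i=B(\gamma(t_i),\eps t_i).
\]
The ball $2B_i$ is sub-Whitney and contains $B_{i+1}$, and $2\lambda B_i\subset B(x,2\lambda t_i)\subset\kappa B$. Apart from $\kappa B$, these balls have comparable measures. Hence $u_{B_i}\to u(x)$ and
\[
|u(x)-u_{B_0}|\le\sum_i|u_{B_i}-u_{B_{i+1}}|\lesssim\sum_it_i\,h(x)\lesssim r\,h(x).
\]
The same holds for $y$, with the same ball $B_0$. As $p>1$, the weak $(1,1)$ inequality for $M$ gives $\fint_Bh\,d\mu\lesssim(\fint_{\kappa B}g_u^p\,d\mu)^{1/p}$. Averaging over $x$ and $y$, we obtain
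\[
\fint_B|u-u_B|\,d\mu\lesssim r\Big(\fint_{\kappa B}g_u^p\,d\mu\Big)^{1/p}.
\]
In a doubling space, the validity of this for all balls implies~\eqref{eq:PI} with $\tau=5\kappa$, by \cite[Theorem~5.1]{HaK}.
\end{proof}

\begin{definition}
A function $u\in D^{1,p}(\Om)$ is a \emph{$p$-minimizer} if $\|g_u\|_p\le\|g_{u+w}\|_p$ for every $w\in D^{1,p}(\Om)$ with compact support in $\Om$. It is \emph{$p$-harmonic} if it is also continuous.
\end{definition}

Applying Lemma~\ref{lem:PI} to truncations multiplied by Lipschitz cutoffs shows that the complete doubling space $\overline\Om$ supports a $p$-Poincar\'e inequality in the usual sense. So the interior regularity theory of~\cite{KS}, see also \cite[Chapter~8]{BB}, applies in $\Om$. We need two facts from it. Every $p$-minimizer agrees a.e.\ with a $p$-harmonic function, and every $p$-harmonic function $u$ satisfies
\begin{equation}\label{eq:sup}
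|u(x)-c|\lesssim\Big(\fint_{B(x,d_\Om(x))}|u-c|^p\,d\mu\Big)^{1/p}\qquad\text{for }x\in\Om,\ c\in\R.
\end{equation}

\begin{definition}
The Besov space $B^{1-\theta/p}_{p,p}(\partial\Om,\nu)$ consists of those $f\in L^1(\nu)$ for which
\[
[f]^p:=\int_{\partial\Om}\int_{\partial\Om}\frac{|f(\zeta)-f(\xi)|^p}{d(\zeta,\xi)^{p-\theta}\,\nu(B(\zeta,d(\zeta,\xi)))}\,d\nu(\xi)\,d\nu(\zeta)<\infty.
\]
\end{definition}

The denominator is bounded, so such a function belongs to $L^p(\nu)$.

\section{Behavior of functions near $\partial\Om$}\label{sec:boundary}

In this section we characterize the condition $Tw=0$, and then construct a function of finite energy with a given trace.

\begin{lemma}\label{lem:hardy}
Let $w\in D^{1,p}(\Om)$.
\begin{enumerate}
\item[(a)] If $Tw=0$ and $0<r\le R$, then $\|w\|_{L^p(S_r)}\le C_R\,r\,\|g_w\|_{L^p(S_{2\tau r})}$, where $C_R$ does not depend on $w$ or $r$.
\item[(b)] If $\|w\|_{L^p(S_r)}=O(r)$ as $r\to0^+$, then $Tw=0$.
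\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the radii stay in a bounded range, on which the constants may depend. For $\zeta\in\partial\Om$ put $A_rh(\zeta)=(\fint_{B(\zeta,r)}|h|^p\,d\mu)^{1/p}$. If $x\in\Om\cap B(\zeta,r)$, then $x\in S_r$ and $\mu(B(\zeta,r))\approx r^\theta\nu(B(\hat x,r))$. By Tonelli's theorem,
\[
\int_{\partial\Om}(A_rh)^p\,d\nu\approx r^{-\theta}\int_{S_r}|h(x)|^p\,\frac{\nu(B(x,r))}{\nu(B(\hat x,r))}\,d\mu(x).
\]
The quotient is $\lesssim1$ on $S_r$, where $B(x,r)\subset B(\hat x,2r)$. It is $\gtrsim1$ on $S_{r/2}$, where $B(x,r)\supset B(\hat x,r/2)$. Thus
\begin{equation}\label{eq:tonelli}
\|h\|_{L^p(S_{r/2})}\lesssim r^{\theta/p}\|A_rh\|_{L^p(\nu)}\lesssim\|h\|_{L^p(S_r)}.
\end{equation}

To prove (a), let $r_j=2^{1-j}r$ and $B_j=B(\zeta,r_j)$ for $j\ge0$. For $\nu$-a.e.\ $\zeta$ we have $w_{B_j}\to0$, and then by~\eqref{eq:PI},
\[
A_{2r}w(\zeta)\le\Big(\fint_{B_0}|w-w_{B_0}|^p\,d\mu\Big)^{1/p}+\sum_{j\ge0}|w_{B_j}-w_{B_{j+1}}|
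\lesssim\sum_{j\ge0}r_j\,A_{\tau r_j}g_w(\zeta).
\]
Take $L^p(\nu)$-norms and use~\eqref{eq:tonelli} on both sides. Since $\theta<p$,
\[
\|w\|_{L^p(S_r)}\lesssim r^{\theta/p}\sum_{j\ge0}r_j^{1-\theta/p}\,\|g_w\|_{L^p(S_{2\tau r})}\lesssim r\,\|g_w\|_{L^p(S_{2\tau r})}.
\]

In (b), inequality~\eqref{eq:tonelli} gives $\|A_{2^{-j}}w\|_{L^p(\nu)}=O(2^{-j(1-\theta/p)})$, which is summable. So $A_{2^{-j}}w\to0$ $\nu$-a.e. By doubling, $A_rw\to0$ $\nu$-a.e.\ as $r\to0^+$, and hence $Tw=0$.
\end{proof}

\begin{lemma}\label{lem:extension}
For each $f\in B^{1-\theta/p}_{p,p}(\partial\Om,\nu)$ there is $F\in D^{1,p}(\Om)$ with $TF=f$ and $\|g_F\|_p\lesssim[f]$.
\end{lemma}

\begin{proof}
For $x\in\Om$ and $\zeta\in\partial\Om$ let $\psi_x(\zeta)=\min\{1,(3-d(x,\zeta)/d_\Om(x))_+\}$, and set
\[
F(x)=\frac{\int\psi_xf\,d\nu}{\int\psi_x\,d\nu},\qquad\Delta_x=\partial\Om\cap B(x,4d_\Om(x)).
\]
If $d_\Om(x)\ge1$, then $\psi_x\equiv1$. So $F$ is constant outside $S_1$.

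Let $d(x,y)<d_\Om(x)/4$. Then $\psi_y$ vanishes outside $\Delta_x$, and $|\psi_y-\psi_x|\le7d(x,y)/d_\Om(x)$. Also $\psi_y=1$ on $B(\hat y,d_\Om(y))$, while $\Delta_x\subset B(\hat y,8d_\Om(y))$, so that $\int\psi_y\,d\nu\gtrsim\nu(\Delta_x)$. Taking $y=x$, we get
\begin{equation}\label{eq:F-c}
|F(x)-c|\lesssim\fint_{\Delta_x}|f-c|\,d\nu\qquad\text{for all }c\in\R.
\end{equation}
Since $\int\psi_x\,(f-F(x))\,d\nu=0$, it follows from~\eqref{eq:F-c} with $c=f(\zeta)$ that
\begin{equation}\label{eq:F-lip}
\begin{split}
|F(y)-F(x)|&=\frac{\big|\int(\psi_y-\psi_x)(f-F(x))\,d\nu\big|}{\int\psi_y\,d\nu}\\
&\lesssim\frac{d(x,y)}{d_\Om(x)}\fint_{\Delta_x}\fint_{\Delta_x}|f(\zeta)-f(\xi)|\,d\nu(\xi)\,d\nu(\zeta).
\end{split}
\end{equation}
In particular, $F$ is locally Lipschitz.

Write $V_\zeta(x)=\mu(B(\zeta,d(x,\zeta)))$. The integral of $1/V_\zeta$ over each dyadic annulus centered at $\zeta$ is at most the doubling constant of $\mu$. As $0<\theta<p$, summing over the annuli gives
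\begin{equation}\label{eq:kernel}
\int_{B(\zeta,s)}\frac{d(x,\zeta)^\theta}{V_\zeta(x)}\,d\mu(x)\lesssim s^\theta,\qquad
\int_{\Om\setminus B(\zeta,s)}\frac{d(x,\zeta)^{\theta-p}}{V_\zeta(x)}\,d\mu(x)\lesssim s^{\theta-p}.
\end{equation}
Now suppose that $d_\Om(x)\le1$ and $\zeta,\xi\in\Delta_x$. Then $d_\Om(x)\le d(x,\zeta)<4d_\Om(x)$ and $d(\zeta,\xi)<8d_\Om(x)$. Moreover, $\nu(\Delta_x)\gtrsim\nu(B(\zeta,8d_\Om(x)))$ by doubling. With~\eqref{eq:codim}, this yields
\begin{equation}\label{eq:Delta}
\nu(\Delta_x)\gtrsim d(x,\zeta)^{-\theta}V_\zeta(x)\qquad\text{and}\qquad\nu(\Delta_x)\gtrsim\nu(B(\zeta,d(\zeta,\xi))).
\end{equation}
We apply H\"older's inequality to~\eqref{eq:F-lip} and use each estimate in~\eqref{eq:Delta} once. By Tonelli's theorem, $\int_\Om(\Lip F)^p\,d\mu$ is at most a constant times
\[
\iint\frac{|f(\zeta)-f(\xi)|^p}{\nu(B(\zeta,d(\zeta,\xi)))}\int_{\Om\setminus B(\zeta,d(\zeta,\xi)/8)}\frac{d(x,\zeta)^{\theta-p}}{V_\zeta(x)}\,d\mu(x)\,d\nu(\xi)\,d\nu(\zeta).
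\]
By~\eqref{eq:kernel}, this is $\lesssim[f]^p$.

Finally, let $\xi\in\partial\Om$ and $r\le1$. If $x\in\Om\cap B(\xi,r)$ and $\zeta\in\Delta_x$, then $x\in B(\zeta,4r)$ and $\zeta\in B(\xi,5r)$. So \eqref{eq:F-c}, \eqref{eq:Delta} and~\eqref{eq:kernel} give
\[
\int_{B(\xi,r)}|F-f(\xi)|^p\,d\mu\lesssim r^\theta\int_{B(\xi,5r)}|f-f(\xi)|^p\,d\nu.
\]
Divide by $\mu(B(\xi,r))\approx r^\theta\nu(B(\xi,5r))$. The Lebesgue differentiation theorem for $\nu$ now shows that $TF=f$.
\end{proof}

\section{Behavior of functions at infinity}\label{sec:infinity}

We treat the $p$-hyperbolic case first. The volume criterion in Step~1 below is known, see~\cite{HoK} and \cite[Theorem~1.2]{KRST}.

\begin{proposition}\label{prop:limit}
If $\Om$ is $p$-hyperbolic, then every $p$-harmonic function $u\in D^{1,p}(\Om)$ has a finite limit at infinity.
\end{proposition}

\begin{proof}
Fix $o\in\partial\Om$, and let $B_R=B(o,3R)$ for $R\ge1$. Then $S_{2R}\subset B_R$.

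\smallskip
\noindent{\bf Step 1:} We show that $R^p/\mu(B_R)\to0$ as $R\to\infty$. If not, there are radii $R_j\ge1$ with $R_{j+1}\ge2R_j$ and $\mu(B_{R_j})\le CR_j^p$. Put
\[
\rho=\sum_{j\ge1}\frac1{jR_j}\,\chi_{\{R_j<d_\Om<2R_j\}}.
\]
Then $\|\rho\|_p^p\le C\sum_jj^{-p}<\infty$. Each $\gamma\in\Gamma_\infty$ has length at least $R_j$ in the $j$th band for all large $j$, so $\int_\gamma\rho\,ds=\infty$. This contradicts $p$-hyperbolicity.

\smallskip
\noindent{\bf Step 2:} If $d_\Om(x)=R$, then $B(x,R)\subset B_R\subset B(x,5R)$. By \eqref{eq:sup} and~\eqref{eq:PI},
\[
|u(x)-u_{B_R}|\lesssim\Big(\fint_{B_R}|u-u_{B_R}|^p\,d\mu\Big)^{1/p}\lesssim\frac{R}{\mu(B_R)^{1/p}}\,\|g_u\|_p.
\]
So the oscillation of $u$ on $\{d_\Om=R\}$ tends to zero as $R\to\infty$.

\smallskip
\noindent{\bf Step 3:} Let $g\in L^p(\Om)$ be an upper gradient of $u$. By $p$-hyperbolicity there is an unbounded locally rectifiable curve $\gamma:[0,b)\to\Om$ with $\int_\gamma g\,ds<\infty$. Then $u(\gamma(t))$ has a finite limit $a$ as $t\to b$. For each large $R$ there is $t_R$ with $d_\Om(\gamma(t_R))=R$, and $t_R\to b$ as $R\to\infty$. By Step~2, $\sup_{\{d_\Om=R\}}|u-a|\to0$.
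\end{proof}

In the $p$-parabolic case we need cutoff functions of small energy. The following compactness argument is the usual way to pass from modulus to capacity, cf.~\cite[Section~2]{HK}.

\begin{lemma}\label{lem:cutoff}
Suppose that $\Om$ is $p$-parabolic, and let $R,\eps>0$. Then there is $\eta\in D^{1,p}(\Om)$ with bounded support such that $0\le\eta\le1$, $\eta=1$ on $S_R$, and $\|g_\eta\|_p\le\eps$.
\end{lemma}

\begin{proof}
Take $\rho\in L^p(\Om)$ with $\int_\gamma\rho\,ds=\infty$ for all $\gamma\in\Gamma_\infty$. By the Vitali--Carath\'eodory theorem we may assume that $\rho$ is lower semicontinuous. Adding $\sum_kc_k\chi_{S_k}$ with small $c_k>0$ and then scaling, we may also assume that $\rho$ has a positive lower bound on each bounded set and that $\|\rho\|_p\le\eps$. Let
\[
h(x)=\inf_\gamma\int_\gamma\rho\,ds,\qquad\eta=(1-h)_+,
\]
where the infimum is over the rectifiable curves in $\Om$, possibly constant, from $\{d_\Om\le R\}$ to $x$. Then $\eta=1$ on $\{d_\Om\le R\}$, and $\rho$ is an upper gradient of $\eta$. Set $Y=\{d_\Om\ge R\}$. It remains to show that $Y\cap\{h\le M\}$ is compact for each $M\ge0$, for then $\eta$ is a Borel function with bounded support.

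Let $(x_j)$ be a sequence in this set. Choose curves $\gamma_j:[0,\ell_j]\to Y$, parametrized by arc length, from $\{d_\Om=R\}$ to $x_j$ with $\int_{\gamma_j}\rho\,ds\le M+1/j$. Extend them as constants to $[0,\infty)$. Closed bounded subsets of $Y$ are compact. So, along a subsequence, $\ell_j\to\ell\in[0,\infty]$ and $\gamma_j$ converges locally uniformly to a $1$-Lipschitz curve $\gamma$ in $Y$. By lower semicontinuity and Fatou's lemma,
\[
\int_\gamma\rho\,ds\le\int_0^\ell\rho(\gamma(t))\,dt\le M.
\]
If $\ell=\infty$, then $\gamma$ spends finite time in each bounded set and therefore tends to infinity. This contradicts the choice of $\rho$. Hence $\ell<\infty$, and $x_j\to\gamma(\ell)\in Y\cap\{h\le M\}$.
\end{proof}

\section{Solving the Dirichlet problem}\label{sec:dirichlet}

We split Theorem~\ref{thm:main} into an existence theorem and a uniqueness theorem.

\begin{theorem}\label{thm:exist}
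For each $f\in B^{1-\theta/p}_{p,p}(\partial\Om,\nu)$ there is a $p$-harmonic function $u\in D^{1,p}(\Om)$ with $Tu=f$ and $\|g_u\|_p\lesssim[f]$.
\end{theorem}

\begin{proof}
The convex set $\mathcal K=\{v\in D^{1,p}(\Om):Tv=f\}$ contains the function $F$ of Lemma~\ref{lem:extension}. Let $I=\inf_{v\in\mathcal K}\|g_v\|_p$, and choose $u_j\in\mathcal K$ with $\|g_{u_j}\|_p\le\|g_F\|_p$ and $\|g_{u_j}\|_p\to I$. By Lemma~\ref{lem:hardy}(a),
\[
\|u_j-F\|_{L^p(S_r)}\le2C_R\,r\,\|g_F\|_p\qquad\text{for }0<r\le R.
\]
Also $F\in L^p(S_R)$ by~\eqref{eq:PI}. So Lemma~\ref{lem:compact} applies and gives $u\in D^{1,p}(\Om)$ with $\|g_u\|_p\le I$. The displayed bound passes to convex combinations, and by Fatou's lemma to $u$. Hence $T(u-F)=0$ by Lemma~\ref{lem:hardy}(b), that is, $u\in\mathcal K$. Compactly supported perturbations of $u$ stay in $\mathcal K$, so $u$ is a $p$-minimizer. Its continuous representative is the required function.
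\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:hardy} and~\ref{lem:extension} show that every $u\in\mathcal K$ satisfies~\eqref{eq:trace} also with $|u-f(\zeta)|^p$ as the integrand.
\end{remark}

Let $\cZ$ be the space of all $w\in D^{1,p}(\Om)$ such that $Tw=0$ and, if $\Om$ is $p$-hyperbolic, also $\lim_{y\to\infty}w(y)=0$. Note that $\cZ$ contains every $w'\in D^{1,p}(\Om)$ with $|w'|\le|w|$ for some $w\in\cZ$.

\begin{lemma}\label{lem:approx}
For each $w\in\cZ$ there are $w_j\in D^{1,p}(\Om)$ with compact support in $\Om$ such that $\|g_{w-w_j}\|_p\to0$.
\end{lemma}

\begin{proof}
We make successive approximations, each of which decreases $|w|$ and so stays in $\cZ$. Treating $w_+$ and $w_-$ separately, we may assume that $w\ge0$. Since $\|g_{w-\min\{w,M\}}\|_p=\|g_w\|_{L^p(\{w>M\})}\to0$ as $M\to\infty$, we may assume that $w$ is bounded.

Next we make the support bounded. If $\Om$ is $p$-hyperbolic, then $(w-\eps)_+$ has bounded support, and
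\[
\|g_{w-(w-\eps)_+}\|_p\le\|g_w\|_{L^p(\{0<w\le\eps\})}\to0\qquad\text{as }\eps\to0^+.
\]
If $\Om$ is $p$-parabolic, take $\eta$ from Lemma~\ref{lem:cutoff} with $\eps=1/R$. Then $\eta w$ has bounded support, and
\[
\|g_{w-\eta w}\|_p\le\|g_w\|_{L^p(\Om\setminus S_R)}+R^{-1}\sup w\to0\qquad\text{as }R\to\infty.
\]

Finally, suppose that $w$ has bounded support, and let $\eta_r=\min\{1,(2d_\Om/r-1)_+\}$. Then $\eta_rw$ has compact support in $\Om$. By Lemma~\ref{lem:hardy}(a), as $r\to0^+$,
\[
\|g_{w-\eta_rw}\|_p\le\|g_w\|_{L^p(S_r)}+\frac2r\|w\|_{L^p(S_r)}\lesssim\|g_w\|_{L^p(S_{2\tau r})}\to0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unique}
If $u,v\in D^{1,p}(\Om)$ are $p$-harmonic and $u-v\in\cZ$, then $u=v$.
\end{theorem}

\begin{proof}
For $w\in\cZ$ and $w_j$ as in Lemma~\ref{lem:approx}, we have
\[
\|g_u\|_p\le\|g_{u+w_j}\|_p\le\|g_{u+w}\|_p+\|g_{w-w_j}\|_p\to\|g_{u+w}\|_p.
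\]
The same applies to $v$, so both functions minimize the energy in $u+\cZ=v+\cZ$. This set contains $(u+v)/2$, and therefore $\|g_u\|_p=\|g_v\|_p\le\|(g_u+g_v)/2\|_p$. By strict convexity of $L^p$, $g_u=g_v$ a.e.

For $c\in\mathbb Q$, let $m(x)$ be the median of the three numbers $u(x)$, $v(x)$, $c$, and let
\[
E_c=\{\min\{u,v\}<c<\max\{u,v\}\}.
\]
Then $m\in D^{1,p}(\Om)$ and $|m-u|\le|v-u|$, so $m\in u+\cZ$. On $E_c$ we have $m=c$, and at every other point $m$ equals $u$ or $v$. Hence $g_m=g_u\chi_{\Om\setminus E_c}$ a.e., and the minimality of $u$ forces $g_u=g_v=0$ a.e.\ on $E_c$.

The countably many sets $E_c$ cover $\{u\ne v\}$, so $g_{u-v}=0$ a.e.\ on that set. The same is true on $\{u=v\}$. Lemma~\ref{lem:hardy}(a) now gives $u=v$ a.e., and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(1) is Theorem~\ref{thm:exist}. If $u$ and $v$ are solutions, then $T(u-v)=0$. In the $p$-parabolic case this means that $u-v\in\cZ$, so Theorem~\ref{thm:unique} gives~(2). In the $p$-hyperbolic case, $u$ and $v$ have finite limits at infinity by Proposition~\ref{prop:limit}. If these agree, then again $u-v\in\cZ$, and~(3) follows.
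\end{proof}

\begin{remark}
Uniformity entered only through Lemma~\ref{lem:PI}. Theorem~\ref{thm:main} therefore holds without it, provided that $\Om$ supports a $p$-Poincar\'e inequality on all balls.
\end{remark}

\section{An illustrative example}

\begin{example}
Let $\Om=\{x\in\R^n:|x|>1\}$, $n\ge2$, with Lebesgue measure. Let $\nu$ be the surface measure on the unit sphere, so that $\theta=1$, and take $f=0$.

For $1<p<n$, each function $a(1-|x|^{(p-n)/(p-1)})$, $a\in\R$, is a solution with limit $a$. Hence $\Om$ is $p$-hyperbolic, and by Theorem~\ref{thm:main} there are no other solutions. Here $p$-harmonicity is essential for the existence of the limit. Indeed, a sum of disjoint Lipschitz bumps of height $1$ and radii $2^{-j}$, with centers tending to infinity, has finite energy and no limit.

For $p\ge n$, Step~1 in the proof of Proposition~\ref{prop:limit} shows that $\Om$ is $p$-parabolic, so the only solution is $0$. Finiteness of the energy is essential here: when $p=n$, the function $\log|x|$ solves the $p$-Laplace equation and has zero trace.
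\end{example}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBL} A.~Bj\"orn, J.~Bj\"orn, X.~Li, \emph{Doubling measures and Poincar\'e inequalities for sphericalizations of metric spaces, with applications to $p$-harmonic functions in unbounded domains}, arXiv:2508.09795.

\bibitem{BBS-L} A.~Bj\"orn, J.~Bj\"orn, N.~Shanmugalingam, \emph{The Liouville theorem for $p$-harmonic functions and quasiminimizers with finite energy}, Math. Z. 297 (2021); arXiv:1809.07155.

\bibitem{BBS-U} A.~Bj\"orn, J.~Bj\"orn, N.~Shanmugalingam, \emph{Bounded geometry and $p$-harmonic functions under uniformization and hyperbolization}, J. Geom. Anal. 31 (2021); arXiv:1908.04644.

\bibitem{BS} J.~Bj\"orn, N.~Shanmugalingam, \emph{Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces}, J. Math. Anal. Appl. 332 (2007), 190--208.

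\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{GKS} R.~Gibara, R.~Korte, N.~Shanmugalingam, \emph{Solving a Dirichlet problem on unbounded domains via a conformal transformation}, Math. Ann. 389 (2024); arXiv:2209.09773.

\bibitem{GS} R.~Gibara, N.~Shanmugalingam, \emph{Conformal transformation of uniform domains under weights that depend on distance to the boundary}, Anal. Geom. Metr. Spaces 10 (2022), 297--312.

\bibitem{GS2} R.~Gibara, N.~Shanmugalingam, \emph{Trace and extension theorems for homogeneous Sobolev and Besov spaces for unbounded uniform domains in metric measure spaces}, arXiv:2211.12708.

\bibitem{HaK} P.~Haj\l asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{Han} D.~Hansevi, \emph{The obstacle and Dirichlet problems associated with $p$-harmonic functions in unbounded sets in $\R^n$ and metric spaces}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 89--108.

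\bibitem{HK} J.~Heinonen, P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~T.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, New Mathematical Monographs 27, Cambridge University Press, 2015.

\bibitem{HoK} I.~Holopainen, P.~Koskela, \emph{Volume growth and parabolicity}, Proc. Amer. Math. Soc. 129 (2001), 3425--3435.

\bibitem{JW} A.~Jonsson, H.~Wallin, \emph{Function spaces on subsets of $\R^n$}, Math. Rep. 2 (1984), no.~1.

\bibitem{KS} J.~Kinnunen, N.~Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\bibitem{KRST} R.~Korte, S.~Rogovin, N.~Shanmugalingam, T.~Takala, \emph{Solving Dirichlet problem on unbounded uniform domains by using sphericalization techniques}, arXiv:2602.15701.

\bibitem{KN} P.~Koskela, K.~Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, arXiv:2203.01020.

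\bibitem{Maly} L.~Mal\'y, \emph{Trace and extension theorems for Sobolev-type functions in metric spaces}, arXiv:1704.06344.

\end{thebibliography}

\end{document}
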